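\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
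\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Identifiability from diffusive measurement records]{Identifiability of open quantum systems from diffusive measurement records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite-dimensional open quantum system under homodyne or heterodyne detection produces a classical random signal, the measurement record. We determine which systems produce the same signal in law. For irreducible systems and efficient detection the answer is complete, with no genericity assumption and no bound on the dimension. The law determines, and is determined by, the real parts of the normalized traces of the jump operators, the noncompact part of the Lie algebra generated by the Stratonovich coefficients, and one restricted highest weight. Apart from changes of gauge and a spectator subsystem, only finitely many systems share a given law, and they are read off a Satake diagram. Generic systems, and all qubits with a nontrivial record, are identified up to unitary or antiunitary equivalence, whereas a spin one and a four-level system can be indistinguishable. We also give explicit conditions for identifiability with an unknown detector efficiency or with unmonitored dissipation.
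\end{abstract}

\subjclass[2020]{Primary: 81P15, 93B30; Secondary: 62M05, 60H10, 22E46.}
\keywords{identifiability, quantum trajectories, homodyne detection, restricted weights}

\maketitle

\section{Introduction}

Diffusive quantum trajectories go back to the filtering theory of \cite{Bel} and are now the standard description of a quantum system whose emitted field is measured by homodyne or heterodyne detection (see \cite{BG,WM}). They are observed in the laboratory (see \cite{Mur,CI}) and are used for feedback control (see \cite{WM}). Since \cite{Mab} they have also been used to estimate the Hamiltonian and the jump operators from the measured signal (see \cite{GW,GM} and the review \cite{NG}).

Any such estimation presupposes that different systems give different signals. Gu\c{t}\u{a} and Kiukas \cite{GK15,GK17} settled the corresponding question for the \emph{quantum state} of the output field: for ergodic systems, this state determines the parameters up to a unitary conjugation and a shift of the Hamiltonian. Their theorem allows arbitrary measurements of the field, while an experiment usually performs one fixed measurement and keeps a classical record. Other results concern linear systems \cite{GY}, non-demolition measurements \cite{BGP,LXDP}, or expectation values of observables after given preparations \cite{BY,ZS,Par}. In discrete time, Morris \cite{Mor} proved that two irreducible families of matrices have the same equilibrium state if and only if the normalized spectral radii of all corresponding products agree. Laws of repeated measurements are particular equilibrium states, so this gives a test for a given pair of models, but it does not list the models equivalent to a given one. To our knowledge, the description of all systems with a given homodyne record, which is the analog of the identifiability problem for hidden Markov chains \cite{IAK}, has remained open.

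We solve this problem for all irreducible finite-dimensional systems under efficient diffusive measurement. Theorem~\ref{thm:main} gives a complete invariant of the law of the record, Theorem~\ref{thm:class} constructs all systems with a given law, and Corollary~\ref{cor:count} turns this into a necessary and sufficient condition for identifiability. The outcome differs from that of \cite{GK15,GK17}. Complex conjugation is never detected, and generically it is the only further ambiguity, up to a spectator subsystem. In general, however, there are finitely many other equivalent systems, possibly of different dimensions. For imperfect detection we obtain explicit sufficient conditions (Theorem~\ref{thm:imperfect}) rather than a classification. Photon counting is not treated.

The proof has three steps. First, non-degeneracy of the noise turns an almost sure identity between likelihoods into an identity valid for all input words, to which bilinear realization theory \cite{DIR} applies. For discrete-time observation-driven models, non-degeneracy is used to the same effect in \cite{DRS}. Second, the Perron--Frobenius theorem shows that the minimal realization is a single irreducible representation of the Lie algebra generated by the Stratonovich coefficients. Lie algebras of this kind appear in \cite{SR,JC} in the study of the conditional state and of the instrument. Third, positivity of the stationary state identifies this representation. It is spherical in the sense of \cite[Chapter~V]{Hel2}, and it retains nothing of the system but a restricted highest weight. We compare two systems through the subalgebra that they generate jointly, a device familiar from length spectrum rigidity \cite{DK}.

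Section~\ref{sec:prelim} sets up the model and the algebraic notions, and Section~\ref{sec:examples} presents examples. The main results are stated in Section~\ref{sec:main} and applied to the examples in Section~\ref{sec:appli}. The remaining proofs are collected in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal definition of monitored systems}

The number $m\geq1$ of measured channels is fixed throughout. We write $\Herm_d$ for the real vector space of Hermitian $d\times d$ matrices. A \emph{state} is a positive semidefinite element of $\Herm_d$ with trace one. For a complex $d\times d$ matrix $X$ and $\sigma\in\Herm_d$, we set
\[
X\cdot\sigma=X\sigma+\sigma X^*\;.
\]
This is a representation on $\Herm_d$ of the real Lie algebra of all complex $d\times d$ matrices, in which $\rmi I$ acts as zero. The \emph{spectral abscissa} of a linear map is the largest real part of its eigenvalues.

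\begin{definition}[Monitored system, record]\label{def:model}
A \emph{monitored system} of dimension $d$ consists of a Hamiltonian $H\in\Herm_d$, complex $d\times d$ jump operators $L_1,\dots,L_r$ with $r\geq m$, and efficiencies $\eta_1,\dots,\eta_m\in(0,1]$. Set $C_j=\sqrt{\eta_j}\,L_j$ and
\[
K=-\rmi H-\frac12\sum_{j=1}^rL_j^*L_j\;,\qquad
\cL\sigma=K\cdot\sigma+\sum_{j=1}^rL_j\sigma L_j^*\;.
\]
Let $Y$ be the canonical process on $C(\R_+,\R^m)$. Given a state $\rho$, let $(\sigma_t)$ solve, under the Wiener measure,
\begin{equation}\label{eq:sme}
\rmd\sigma_t=\cL\sigma_t\,\rmd t+\sum_{j=1}^mC_j\cdot\sigma_t\,\rmd Y^j_t\;,\qquad\sigma_0=\rho\;.
\end{equation}
The \emph{law of the record} is the probability measure under which $(Y_s)_{s\leq t}$ has density $\tr\sigma_t$ with respect to the Wiener measure, for every $t$.
\end{definition}

We refer to \cite{BG} for this construction. Under the law of the record, $\rho_t=\sigma_t/\tr\sigma_t$ is the conditional state and $Y^j_t-\int_0^t\tr(C_j\cdot\rho_s)\,\rmd s$ is a Brownian motion. Heterodyne detection of an operator $L$ corresponds to the two channels $L/\sqrt2$ and $\rmi L/\sqrt2$.

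Detection is \emph{efficient} if $r=m$ and all $\eta_j$ equal $1$. Except where imperfect detection is explicitly mentioned, a \emph{system} means an efficient one, written $\theta=(H,L_1,\dots,L_m)$. Its \emph{Stratonovich coefficients} are
\[
X_0=K-\frac12\sum_{j=1}^mL_j^2\;,\qquad X_j=L_j\quad(1\leq j\leq m)\;.
\]
They determine $\theta$, and
\begin{equation}\label{eq:L}
\cL\sigma=X_0\cdot\sigma+\frac12\sum_{j=1}^mX_j\cdot(X_j\cdot\sigma)\;.
\end{equation}
For an arbitrary tuple $X=(X_0,\dots,X_m)$ of matrices, we denote by $\cL_X$ the map defined by~\eqref{eq:L}.

\subsection{Irreducibility assumption and equivalence classes}

A tuple of matrices is \emph{irreducible} if its members have no common invariant subspace other than $\{0\}$ and $\C^d$. All efficient systems are assumed to satisfy the following condition.
\begin{enumerate}[label=(\textsf{A}-\arabic*)]
\item\label{A1} The tuple $(X_0,\dots,X_m)$, or equivalently $(K,L_1,\dots,L_m)$, is irreducible.
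\end{enumerate}
This is the usual ergodicity assumption: it amounts to having a unique stationary state, which is positive definite. We need the following form of the Perron--Frobenius theorem of \cite{EH}, proved in Section~\ref{sec:proof-PF}.

\begin{lemma}\label{lem:PF}
If $X$ is irreducible, the spectral abscissa $\beta$ of $\cL_X$ is an algebraically simple eigenvalue, for which both $\cL_X$ and its adjoint have a positive definite eigenvector. If $X$ is the tuple of a system, then $\beta=0$.
\end{lemma}

\begin{definition}[Law $\PP^\theta$ and class of $\theta$]
We denote by $\rho^\theta$ the unique state with $\cL\rho^\theta=0$, and by $\PP^\theta$ the law of the record with initial state $\rho^\theta$. The class $[\theta]$ is the collection of all systems $\theta'$, of any dimension, such that $\PP^{\theta'}=\PP^\theta$.
\end{definition}

\begin{remark}
The class $[\theta]$ is also what one infinite record can reveal when the initial state $\rho$ is unknown. Indeed $\rho\leq c\rho^\theta$ for some $c$, so the law of the record is absolutely continuous with respect to $\PP^\theta$. Under $\PP^\theta$ the increments of $Y$ are stationary, and they are ergodic because the Ces\`aro means of $\rme^{t\cL}\sigma$ converge to $(\tr\sigma)\rho^\theta$. Distinct laws $\PP^\theta$ are therefore mutually singular.
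\end{remark}

Two operations clearly preserve $\PP^\theta$. We call $\theta'$ \emph{isomorphic} to $\theta$ if $X'_j=UX_jU^*+\rmi c_jI$ for $0\leq j\leq m$, with $U$ unitary and $c_j\in\R$. In terms of the original parameters this reads
\begin{equation}\label{eq:gauge}
L'_j=UL_jU^*+\rmi c_jI\;,\qquad
H'=U\Big(H-\frac12\sum_{j=1}^mc_j(L_j+L_j^*)\Big)U^*-c_0I\;.
\end{equation}
The \emph{conjugate} of $\theta$ is $\bar\theta=(-\bar H,\bar L_1,\dots,\bar L_m)$. Its Stratonovich coefficients are the entrywise conjugates $\bar X_j$.

For $0\leq j\leq m$, we set
\[
\alpha_j=\frac1d\re\tr X_j\;,\qquad\xi_j=X_j-\frac1d(\tr X_j)I\;,
\]
so that $X_j\cdot\sigma=2\alpha_j\sigma+\xi_j\cdot\sigma$. We write $\alpha=(\alpha_1,\dots,\alpha_m)$, omitting $\alpha_0$, and $\xi=(\xi_0,\dots,\xi_m)$. The next lemma shows that $(\alpha,\xi)$ is a free parametrization of systems. It rests on the quantum Doob transform (see \cite{CGLP}) and is proved in Section~\ref{sec:proof-PF}.

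\begin{lemma}\label{lem:doob}
Let $\alpha\in\R^m$ and let $\xi$ be an irreducible tuple of $m+1$ traceless matrices. There is a system with this $\alpha$ whose traceless tuple is simultaneously similar to $\xi$. It is unique up to isomorphism.
\end{lemma}

\subsection{The Lie algebra of a system and its restricted highest weight}\label{sec:lie}

Let $\xi$ be an irreducible tuple of traceless matrices acting on $V=\C^d$, and let $\fs$ be the \emph{real} Lie algebra that it generates. The complex span of $\fs$ is traceless and irreducible, hence semisimple. The radical of $\fs$ spans a solvable ideal of it, so $\fs$ is semisimple too, and is zero if $d=1$. We write
\begin{equation}\label{eq:split}
\fs=\fg\oplus\fc\;,\qquad V=V_\fg\otimes V_\fc\;,
\end{equation}
where $\fg$ and $\fc$ are the sums of the noncompact and of the compact simple ideals, and $V_\fg,V_\fc$ are irreducible complex representations of $\fg$ and $\fc$. The component of $\xi_j$ in $\fg$ is denoted by $x_j$.

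We use the following standard facts on a real semisimple Lie algebra $\fs$ (see \cite[Chapters~VI and~IX]{Hel} and \cite[Chapter~VI]{Kna}). It has an Iwasawa decomposition $\fs=\fk\oplus\fa\oplus\fn$, unique up to inner automorphisms, and $\fa$ is the direct sum of its intersections with the noncompact simple ideals, all of which are nonzero. Let $\fa^+$ be the open positive chamber and let $\pi$ be an irreducible finite-dimensional complex representation.
\begin{enumerate}[label=(\textsf{F}-\arabic*)]
\item\label{F1} In a suitable basis, $\pi(\fk)$ is anti-Hermitian and $\pi(\fa)$ is Hermitian.
\item\label{F2} Among the weights of $\pi(\fa)$ there is one, $\lambda\in\fa^*$, such that $\lambda(h)>\mu(h)$ for all $h\in\fa^+$ and all other weights $\mu$. Its weight space is annihilated by $\pi(\fn)$. It is called the \emph{restricted highest weight} of $\pi$.
\item\label{F3} For $x\in\fs$, the hyperbolic part of $x$ in the Jordan decomposition is conjugate to some $h$ in the closure of $\fa^+$, which does not depend on $\pi$. The spectral abscissa of $\pi(x)$ is $\lambda(h)$.
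\end{enumerate}
Equality of the restricted highest weights of two representations does not depend on the Iwasawa decomposition.

\begin{definition}[Matching tuples]\label{def:match}
Two irreducible traceless tuples $\xi,\xi'$ with the same index set \emph{match} if there is an isomorphism $\varphi:\fg\to\fg'$ with $\varphi(x_j)=x'_j$ for all $j$, such that $V_\fg$ and the pullback of $V'_{\fg'}$ by $\varphi$ have the same restricted highest weight.
\end{definition}

A system is \emph{reduced} if $\fc=0$. It is \emph{proximal} if the weight space of $\lambda$ in $V$ is a line, which forces $\dim V_\fc=1$ and hence $\fc=0$. Proximality is the algebraic counterpart of the purification of the conditional state (see \cite{BFPP} in discrete time), although we shall not use this.

\section{Examples}\label{sec:examples}

We write $\tau_x,\tau_z$ for the Pauli matrices and $\tau_-$ for the lowering operator on $\C^2$.

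\subsection{The driven two-level atom}\label{ex:atom}
Resonance fluorescence under homodyne detection corresponds to $m=1$ and
\[
H=\tfrac12(\Delta\tau_z+\Omega\tau_x)\;,\qquad L=\sqrt\kappa\,\rme^{\rmi\phi}\tau_-\;,
\]
with detuning $\Delta\in\R$, Rabi frequency $\Omega>0$, decay rate $\kappa>0$ and local oscillator phase $\phi\in\R/2\pi\mathbb Z$.

\subsection{Isotropic measurement of a spin}\label{ex:spin}
Let $J_1,J_2,J_3$ be the spin operators on $\C^{n+1}$, $n\geq1$. Their simultaneous measurement, studied in \cite{JC}, corresponds to $m=3$, $H=0$ and $L_j=J_j$. We shall compare the case $n=2$ with the four-level system
\begin{equation}\label{eq:tripod}
H'=0\;,\qquad L'_j=\sqrt3\,|0\rangle\langle j|+\tfrac1{\sqrt3}\,|j\rangle\langle0|\;,\qquad j=1,2,3\;.
\end{equation}

\subsection{Two qubits and one detector}\label{ex:two}
Let $b,c\in\C$ be such that the eight numbers $\pm b,\pm\bar b,\pm c,\pm\bar c$ are distinct. We denote by $\theta(b,c)$ the system that Lemma~\ref{lem:doob} associates with $m=1$, $\alpha=0$ and
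\[
\xi_0=\tau_x\otimes I+I\otimes\tau_x\;,\qquad\xi_1=b\,\tau_z\otimes I+c\,I\otimes\tau_z\;.
\]
Irreducibility is checked in Section~\ref{sec:appli-two}.

\section{Main results}\label{sec:main}

\subsection{General setting}

We start with two lemmas, proved in Section~\ref{sec:proof-words}. The first one applies to all monitored systems. For such a system we set $B_0=\cL$ and $B_j\sigma=C_j\cdot\sigma$, and for a possibly empty word $w=j_1\cdots j_n$ over $\{0,\dots,m\}$ we write $B_w=B_{j_1}\cdots B_{j_n}$.

\begin{lemma}\label{lem:words}
Two monitored systems with initial states $\rho$ and $\rho'$ have the same law of the record if and only if $\tr(B_w\rho)=\tr(B'_w\rho')$ for all words $w$.
\end{lemma}

The second one is the classical uniqueness of minimal realizations \cite{DIR}, in the form that we need.

\begin{lemma}\label{lem:real}
Let $(B_j)$ and $(B'_j)$ be families of endomorphisms of finite-dimensional real spaces $W$ and $W'$. Let $z\in W$, $z'\in W'$, and let $\ell,\ell'$ be linear forms with $\ell(z)\neq0$ and $\ell(B_wz)=\ell'(B'_wz')$ for all words $w$. Suppose that $W$ is irreducible under $(B_j)$, and that either $W'$ is irreducible under $(B'_j)$ or $\dim W'\leq\dim W$. Then there is a linear bijection $T:W\to W'$ such that $TB_j=B'_jT$ for all $j$, $Tz=z'$ and $\ell'T=\ell$.
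\end{lemma}

The following proposition is the core of the argument. A \emph{submodule} of $\Herm_d$ means a subspace invariant under $\sigma\mapsto x\cdot\sigma$ for all $x\in\fs$.

\begin{proposition}\label{prop:core}
Let $\xi,\xi'$ be irreducible traceless tuples with the same finite index set, acting on $V=\C^d$ and $V'=\C^{d'}$. Let $W\subset\Herm_d$ and $W'\subset\Herm_{d'}$ be irreducible submodules, each containing a positive definite matrix. The following assertions are equivalent.
\begin{enumerate}[(a)]
\item There is a linear bijection $T:W\to W'$ with $T(\xi_j\cdot\sigma)=\xi'_j\cdot T\sigma$ for all $j$ and $\sigma\in W$.
\item The tuples $\xi$ and $\xi'$ match.
\item For every real Lie polynomial $f$, the matrices $f(\xi)$ and $f(\xi')$ have the same spectral abscissa.
\end{enumerate}
In (c) it is enough to consider polynomials without terms of degree one.
\end{proposition}

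\begin{proof}
Let $\tilde\fs\subset\fs\oplus\fs'$ be generated by the pairs $(\xi_j,\xi'_j)$. The projections $\pi,\pi'$ of $\tilde\fs$ onto $\fs$ and $\fs'$ are surjective, so they kill the radical, and $\tilde\fs$ is semisimple. They make $V$ and $V'$ irreducible representations of $\tilde\fs$. Fix an Iwasawa decomposition $\tilde\fs=\fk\oplus\fa\oplus\fn$ and let $\lambda,\lambda'$ be the two restricted highest weights. We show that each assertion is equivalent to $\lambda=\lambda'$.

\smallskip\noindent\textbf{Step 1: Assertion (a).}
This assertion says that $W$ and $W'$ are isomorphic $\tilde\fs$-modules. A change of basis $G$ of $V$ acts on $\Herm_d$ by $\sigma\mapsto G\sigma G^*$, which intertwines the actions and preserves positive definiteness. We may thus assume that the basis is as in \ref{F1}.

Let $P$ be the orthogonal projection onto the weight space of $\lambda$, let $\rho\in W$ be positive definite, and take $h\in\fa^+$. The space $W$ is invariant under the exponential of the action of $h$, so by \ref{F2} it contains
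\[
\lim_{t\to\infty}\rme^{-2t\lambda(h)}\,\rme^{t\pi(h)}\rho\,\rme^{t\pi(h)}=P\rho P\;.
\]
This matrix has positive trace. Let $R=P\rho P/\tr(P\rho P)$. By \ref{F1} and \ref{F2},
\begin{equation}\label{eq:kan}
\begin{aligned}
\pi(x)\cdot R&=0&&\text{for }x\in\fn\;,\\
\pi(x)\cdot R&=2\lambda(x)R&&\text{for }x\in\fa\;,\\
\tr(\pi(x)\cdot\sigma)&=0&&\text{for }x\in\fk,\ \sigma\in W\;.
\end{aligned}
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of $\tilde\fs$ is spanned by the monomials
\[
u=k_1\cdots k_p\,a_1\cdots a_q\,n_1\cdots n_s\;,\qquad k_i\in\fk,\ a_i\in\fa,\ n_i\in\fn\;.
\]
By~\eqref{eq:kan}, $\tr(uR)$ is zero if $p>0$ or $s>0$, and equals $\prod_i2\lambda(a_i)$ otherwise. Hence the linear form $u\mapsto\tr(uR)$ on the enveloping algebra depends only on $\lambda$.

The same construction gives $R'\in W'$. If $\lambda=\lambda'$, then $\tr(uR)=\tr(uR')$ for all $u$, and Lemma~\ref{lem:real} shows that $W$ and $W'$ are isomorphic. Conversely, for $h\in\fa^+$ the eigenvalues of $h$ on $\Herm_d$ are sums of two eigenvalues of $\pi(h)$, so they are at most $2\lambda(h)$. This value is attained at $R\in W$. Thus $2\lambda(h)$ is the largest eigenvalue of $h$ on $W$, and the isomorphism class of $W$ determines $\lambda$.

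\smallskip\noindent\textbf{Step 2: Assertion (b).}
We first note that, for any irreducible representation $\pi$ with restricted highest weight $\lambda$ and any noncompact simple ideal $\mathfrak i$,
\begin{equation}\label{eq:ker}
\mathfrak i\subset\ker\pi\quad\Longleftrightarrow\quad\lambda=0\text{ on }\fa\cap\mathfrak i\;.
\end{equation}
The direct implication is clear. If $\lambda$ vanishes on $\fa\cap\mathfrak i$, take a nonzero $h\in\mathfrak i$ in the closure of $\fa^+$. The eigenvalues of $\pi(h)$ are at most $\lambda(h)=0$ and their sum is zero, so $\pi(h)=0$. Since $\mathfrak i$ is simple, $\mathfrak i\subset\ker\pi$.

Write $\tilde\fs=\tilde\fg\oplus\tilde\fc$ as in~\eqref{eq:split}. The map $\pi$ sends $\tilde\fg$ onto $\fg$ and $\tilde\fc$ onto $\fc$, and likewise for $\pi'$. Hence $\tilde\fg$ is the projection of $\tilde\fs$ to $\fg\oplus\fg'$, so it is generated by the pairs $(x_j,x'_j)$. An isomorphism $\varphi$ with $\varphi(x_j)=x'_j$ therefore exists if and only if both $\pi$ and $\pi'$ are injective on $\tilde\fg$. In that case, the condition on weights in Definition~\ref{def:match} reads $\lambda=\lambda'$. It remains to see that $\lambda=\lambda'$ implies injectivity. By~\eqref{eq:ker}, a simple ideal of $\tilde\fg$ contained in one of the two kernels is then contained in both. This is impossible, as $\ker\pi\cap\ker\pi'=0$.

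\smallskip\noindent\textbf{Step 3: Assertion (c).}
The pairs $(f(\xi),f(\xi'))$ run through $\tilde\fs$. Since $\tilde\fs=[\tilde\fs,\tilde\fs]$, they still do so when $f$ has no terms of degree one. By \ref{F3}, $\pi(x)$ and $\pi'(x)$ have the same spectral abscissa for all $x\in\tilde\fs$ if and only if $\lambda=\lambda'$.
\end{proof}

We can now characterize observational equivalence.

\begin{theorem}\label{thm:main}
Let $\theta$ and $\theta'$ be systems of arbitrary dimensions satisfying \ref{A1}. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\PP^\theta=\PP^{\theta'}$.
\item $\alpha=\alpha'$ and the tuples $\xi$ and $\xi'$ match.
\item For every real Lie polynomial $f$ in $m+1$ variables, $f(X_0,\dots,X_m)$ and $f(X'_0,\dots,X'_m)$ have the same spectral abscissa.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:L}, a subspace of $\Herm_d$ is invariant under $B_0,\dots,B_m$ if and only if it is invariant under the actions of $X_0,\dots,X_m$, that is, if and only if it is a submodule. By Weyl's theorem, $\Herm_d$ is a direct sum of irreducible submodules. The kernel of $\cL$ is the direct sum of its intersections with these summands, and it is the line spanned by $\rho^\theta$. Hence one summand $W$ contains $\rho^\theta$, which is positive definite by Lemma~\ref{lem:PF}. Define $W'$ in the same way.

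\smallskip\noindent\textbf{(i) implies (ii).}
By Lemmas~\ref{lem:words} and~\ref{lem:real}, there is a bijection $T:W\to W'$ intertwining $B_j$ and $B'_j$ for all $j$. By~\eqref{eq:L}, it intertwines the actions of $X_j$ and $X'_j$ for $0\leq j\leq m$. Elements of $\fs=[\fs,\fs]$ have trace zero on $W$, so the trace of the action of $X_j$ on $W$ is $2\alpha_j\dim W$. Thus $\alpha_j=\alpha'_j$ for all $j$, and $T$ intertwines the actions of $\xi_j$ and $\xi'_j$. Proposition~\ref{prop:core} gives (ii).

\smallskip\noindent\textbf{(ii) implies (i).}
Let $T$ be given by Proposition~\ref{prop:core}(a). Since $\alpha=\alpha'$, we have $TB_j=B'_jT$ for $j\geq1$ and
\[
T\cL T^{-1}=\cL'+2(\alpha_0-\alpha'_0)\quad\text{on }W'\;.
\]
By Lemma~\ref{lem:PF}, the restrictions of $\cL$ to $W$ and of $\cL'$ to $W'$ both have spectral abscissa $0$. Therefore
\begin{equation}\label{eq:alpha0}
\alpha_0=\alpha'_0\;,
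\end{equation}
and $T\cL=\cL'T$. It follows that $T\rho^\theta$ is a nonzero multiple of $\rho^{\theta'}$, and we rescale $T$ so that $T\rho^\theta=\rho^{\theta'}$. The linear forms $\tr$ and $\tr\circ\,T$ on $W$ both vanish on the hyperplane $\cL W$ and both equal $1$ at $\rho^\theta$, so they coincide. Hence $\tr(B_w\rho^\theta)=\tr(B'_w\rho^{\theta'})$ for all $w$, and Lemma~\ref{lem:words} gives (i).

\smallskip\noindent\textbf{(ii) and (iii) are equivalent.}
Let $f_0,\dots,f_m$ be the coefficients of the terms of degree one in $f$. The spectral abscissa of $f(X)$ is that of $f(\xi)$ plus $\sum_jf_j\alpha_j$. So (ii) implies (iii), by Proposition~\ref{prop:core} and~\eqref{eq:alpha0}. Conversely, assume (iii). Applying it to polynomials without terms of degree one, we see that $\xi$ and $\xi'$ match. Then $\xi_j$ and $\xi'_j$ have the same spectral abscissa, and (iii) applied to the $j$-th variable gives $\alpha_j=\alpha'_j$.
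\end{proof}

\subsection{Description of the equivalence classes}

Let $\lambda$ be the restricted highest weight of $V_\fg$, and let $\cR(\theta)$ be the set of isomorphism classes of irreducible complex representations of $\fg$ with restricted highest weight $\lambda$. A \emph{spectator} is an irreducible tuple $\gamma=(\gamma_0,\dots,\gamma_m)$ of traceless anti-Hermitian matrices of some size $k\geq1$. For $E\in\cR(\theta)$, we denote by $\theta[E,\gamma]$ the system that Lemma~\ref{lem:doob} associates with $\alpha$ and the tuple
\begin{equation}\label{eq:Egamma}
E(x_j)\otimes I+I\otimes\gamma_j\;,\qquad0\leq j\leq m\;.
\end{equation}
When $k=1$, so that $\gamma=0$, we simply write $\theta[E]$.

\begin{theorem}\label{thm:class}
Let $\theta$ satisfy \ref{A1}. The tuples~\eqref{eq:Egamma} are irreducible, and $[\theta]$ consists exactly of the systems isomorphic to some $\theta[E,\gamma]$. The map $E\mapsto\theta[E]$ is a bijection from $\cR(\theta)$ onto the set of isomorphism classes of reduced systems in $[\theta]$.
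\end{theorem}

\begin{proof}
The Lie algebra $\fc_\gamma$ generated by a spectator is semisimple and compact. The pairs $(x_j,\gamma_j)$ generate a subalgebra of $\fg\oplus\fc_\gamma$ that projects onto both factors. These factors have no common nonzero quotient, so by Goursat's lemma the subalgebra is $\fg\oplus\fc_\gamma$. Since $V_\fg$ is faithful, \eqref{eq:ker} shows that every $E\in\cR(\theta)$ is faithful. The tuple~\eqref{eq:Egamma} thus generates a copy of $\fg\oplus\fc_\gamma$, which acts irreducibly on $E\otimes\C^k$. This tuple matches $\xi$, and Theorem~\ref{thm:main} gives $\theta[E,\gamma]\in[\theta]$.

Conversely, let $\theta'\in[\theta]$ and identify $\fg'$ with $\fg$ through the isomorphism of Theorem~\ref{thm:main}(ii). Then $E=V'_{\fg'}$ belongs to $\cR(\theta)$. In a suitable basis of $V'_{\fc'}$, the components of the $\xi'_j$ in the compact algebra $\fc'$ act as a spectator $\gamma$. So $\xi'$ is similar to~\eqref{eq:Egamma}, and $\theta'$ is isomorphic to $\theta[E,\gamma]$ by Lemma~\ref{lem:doob}.

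Finally, $\theta[E,\gamma]$ is reduced if and only if $k=1$. If $\theta[E]$ and $\theta[E']$ are isomorphic, the tuples $(E(x_j))$ and $(E'(x_j))$ are similar. Since the $x_j$ generate $\fg$, this means that $E\simeq E'$.
\end{proof}

\begin{remark}\label{rem:spectator}
Two comments are in order.
\begin{enumerate}[(1)]
\item If $(X_j)$ is the tuple of $\theta[E]$, then $(X_j\otimes I+I\otimes\gamma_j)$ is the tuple of a system isomorphic to $\theta[E,\gamma]$. The second factor merely undergoes a unitary motion driven by the record and has no influence on it, whence the name. This ambiguity is present for every system.
\item We have $\fg=0$ if and only if $[\theta]$ contains a one-dimensional system, that is, if and only if the record is a Brownian motion with constant drift. We then say that the record is \emph{trivial}.
\end{enumerate}
\end{remark}

In view of this remark, the strongest possible form of identifiability is the following.

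\begin{definition}[Identifiable system]
A reduced system $\theta$ is \emph{identifiable} if every reduced system in $[\theta]$, of any dimension, is isomorphic to $\theta$ or to $\bar\theta$.
\end{definition}

The set $\cR(\theta)$ can be computed from the Satake diagram of $\fg$. We recall what is needed (see \cite{Ara,Oni}, and \cite{AMS} for proximality). Extend $\fa$ to a Cartan subalgebra $\fa\oplus\ft$ with $\ft\subset\fk$, and choose positive roots of $\fg_\C$ compatibly with $\fa^+$. An irreducible complex representation has a highest weight $\Lambda=\sum_in_i\omega_i$, where the $\omega_i$ are the fundamental weights and the labels $n_i$ are nonnegative integers. Its restricted highest weight is $\Lambda|_\fa$. The \emph{black} nodes are the simple roots that vanish on $\fa$, and $w_\bullet$ denotes the longest element of the Weyl group that they generate.
\begin{enumerate}[label=(\textsf{F}-\arabic*),start=4]
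\item\label{F4} The involution of weights that fixes the restriction to $\fa$ and changes the sign of the restriction to $\ft$ equals $w_\bullet\varepsilon$, where $\varepsilon$ is an involution of the Dynkin diagram preserving the set of black nodes. The conjugate representation has highest weight $\varepsilon\Lambda$.
\item\label{F5} The weight space of $\Lambda|_\fa$ is a line if and only if $n_i=0$ at all black nodes.
\end{enumerate}
The \emph{arrows} are the pairs of distinct non-black nodes exchanged by $\varepsilon$. A split algebra has neither black nodes nor arrows. For a complex algebra viewed as a real one, the diagram consists of two copies of the Dynkin diagram, without black nodes, and corresponding nodes are joined by arrows.

\begin{corollary}\label{cor:count}
Let $\theta$ be reduced and let $\Lambda=\sum_in_i\omega_i$ be the highest weight of $V$.
\begin{enumerate}[(i)]
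\item Up to isomorphism, the reduced systems in $[\theta]$ correspond bijectively to the dominant integral weights $\Lambda'$ such that
\begin{equation}\label{eq:satake}
\Lambda'+w_\bullet\varepsilon\Lambda'=\Lambda+w_\bullet\varepsilon\Lambda\;.
\end{equation}
There are finitely many of them. The system $\theta$ is identifiable if and only if $\Lambda$ and $\varepsilon\Lambda$ are the only solutions.
\item If $\theta$ is proximal, the number of isomorphism classes of proximal systems in $[\theta]$ is
\[
\prod_{\text{arrows }\{i,i'\}}(n_i+n_{i'}+1)\;.
\]
\item If the diagram has no black node, all reduced systems in $[\theta]$ are proximal, and $\theta$ is identifiable if and only if the sum of the labels $n_i$ over all nodes lying on an arrow is at most $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \ref{F4}, equation~\eqref{eq:satake} says that $\Lambda'|_\fa=\Lambda|_\fa$. Moreover $\bar\theta$ is isomorphic to $\theta[\bar V]$, and $\bar V$ has highest weight $\varepsilon\Lambda$. So (i) follows from Theorem~\ref{thm:class}, except for finiteness. Take $h\in\fa^+$. All simple roots are nonnegative at $h$. Since $\fg$ has no compact ideal, $h$ has a nonzero component in every simple factor of $\fg_\C$. The inverse Cartan matrix of a simple algebra has positive entries, so $\omega_i(h)>0$ for all $i$. The equation $\sum_in'_i\omega_i(h)=\Lambda(h)$ thus has finitely many solutions in nonnegative integers.

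A weight whose labels vanish at the black nodes is fixed by $w_\bullet$, and so is its image under $\varepsilon$. By \ref{F5}, for proximal systems~\eqref{eq:satake} therefore becomes $n'_i+n'_{\varepsilon(i)}=n_i+n_{\varepsilon(i)}$ for all $i$. This gives (ii).

In (iii), proximality follows from \ref{F5}. The product in (ii) equals $1$ if the sum of labels is $0$. It equals $2$ if the sum is $1$, and then $\varepsilon\Lambda\neq\Lambda$. It is at least $3$ otherwise.
\end{proof}

\subsection{Imperfect detection}

We return to the general monitored systems of Definition~\ref{def:model}. Conjugation and the transformations~\eqref{eq:gauge} still preserve the law of the record, provided that the initial state is transformed accordingly. We compare a monitored system of dimension $d\geq2$ with a second one, marked by primes, under one of the following conditions.
\begin{enumerate}[label=(\textsf{I}-\arabic*)]
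\item\label{I1} The traceless parts of $C_1,\dots,C_m$ generate $\fsl_d(\C)$ as a real Lie algebra.
\item\label{I2} Both systems have a single jump operator ($r=r'=m=1$), and $(K,L_1)$ is irreducible. The eigenvalues $c_1,\dots,c_d$ of $C_1$ have distinct imaginary parts, and the numbers $\re(c_a+c_b)$, $a\leq b$, are distinct.
\end{enumerate}
Condition \ref{I1} puts no restriction on the unmonitored jump operators of either system, and it holds generically for $m\geq2$ (see Section~\ref{sec:generic}). Condition \ref{I2} holds generically for one detector of unknown efficiency.

\begin{theorem}\label{thm:imperfect}
Assume \ref{I1} or \ref{I2}, and $d'\leq d$. Suppose that the two records have the same law for some initial states $\rho$ and $\rho'$. Then $d'=d$. After possibly conjugating the second system and $\rho'$, there are a unitary matrix $U$ and real numbers $s_j$ such that
\[
\cL'(U\sigma U^*)=U(\cL\sigma)U^*\;,\qquad C'_j=UC_jU^*+\rmi s_jI\;,\qquad\rho'=U\rho U^*\;.
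\]
Under \ref{I2}, we have in addition $\eta'_1=\eta_1$, and $(H,L_1)$ and $(H',L'_1)$ are related by~\eqref{eq:gauge}.
\end{theorem}

The proof is given in Section~\ref{sec:proof-imperfect}.

\section{Applications}\label{sec:appli}

\subsection{Generic systems}\label{sec:generic}

\begin{corollary}\label{cor:generic}
Let $d\geq2$. Every system with $\fs=\fsl_d(\C)$ is identifiable. This rank condition holds on a nonempty Zariski open subset of the real vector space of all $(H,L_1,\dots,L_m)$, already for $m=1$.
\end{corollary}

For such a system, the record determines the minimal dimension $d$, and then $H$ and all the $L_j$ up to~\eqref{eq:gauge} and conjugation.

\begin{proof}
The standard representation of $\fsl_d(\C)$ has one label equal to $1$ and all others equal to $0$, so Corollary~\ref{cor:count}(iii) applies. The rank condition implies \ref{A1}. It says that one of a family of minors, all polynomial in the parameters, is nonzero. It therefore suffices to give one example.

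Take $L_j=0$ for $j\geq2$ and $L_1=\mathrm{diag}(c_1,\dots,c_d)$, where the $2d(d-1)$ numbers $c_a-c_b$ and $\bar c_a-\bar c_b$, $a\neq b$, are distinct. Let $H$ have no zero entry. The real linear map $\ad\xi_1$ vanishes on diagonal matrices. On the real plane $\C\,|a\rangle\langle b|$ it has the non-real eigenvalues $c_a-c_b$ and $\bar c_a-\bar c_b$. The projection onto each such plane is thus a real polynomial in $\ad\xi_1$, and the plane contains no invariant line. Since $\xi_0$ has the nonzero component $-\rmi H_{ab}|a\rangle\langle b|$, the algebra $\fs$ contains all these planes. They generate $\fsl_d(\C)$.
\end{proof}

The same computation gives a pair of matrices satisfying \ref{I1}, so that condition is generic for $m\geq2$.

\subsection{Qubits, qutrits and the atom of Section~\ref{ex:atom}}

\begin{corollary}\label{cor:small}
Let $\theta$ satisfy \ref{A1}, with $d\leq3$ and a nontrivial record. Then $\theta$ is reduced. It is identifiable unless $d=3$ and $\fs\simeq\fsl_2(\C)$. In that case $[\theta]$ contains, up to isomorphism, exactly one reduced system besides $\theta$ and $\bar\theta$, and its dimension is $4$.
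\end{corollary}

\begin{proof}
We have $\fg\neq0$, so $d\in\{2,3\}$. A faithful irreducible representation of a direct sum of two nonzero semisimple algebras has composite dimension. Hence $\fs$ is simple and equals $\fg$. Among complex simple algebras, only $\fsl_2$ and $\fsl_3$ have a nontrivial irreducible representation of dimension at most $3$. So $\fg$ is one of $\fsl_2(\R)$, $\fsl_3(\R)$, $\mathfrak{su}(2,1)$, $\fsl_2(\C)$ and $\fsl_3(\C)$, none of which has a black node.

The first two algebras have no arrow. For the other three, the labels of $V$ sum to $1$, except for $\fsl_2(\C)$ acting on $\C^3$, where they are $(2,0)$ or $(0,2)$. In this last case the third solution of~\eqref{eq:satake} is $(1,1)$, of dimension $4$. We conclude by Corollary~\ref{cor:count}.
\end{proof}

Consider the atom of Section~\ref{ex:atom}. It satisfies \ref{A1}, because the only line invariant under $\tau_-$ is not invariant under $K$ when $\Omega>0$. As $\xi_1=L$ is nilpotent and nonzero, $\fs$ is not compact. So the atom is identifiable for all parameter values.

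Suppose that two atoms are isomorphic. Taking traces in~\eqref{eq:gauge} gives $c_0=c_1=0$. The matrix $U$ preserves $\ker\tau_-$, so it is diagonal, and it is scalar because both Rabi frequencies are positive. The two parameters are thus equal. Finally, applying $U=\tau_z$ to $\bar\theta$ gives the atom with parameters $(-\Delta,\Omega,\kappa,\pi-\phi)$. Hence the record determines $\Omega$ and $\kappa$, and it determines $(\Delta,\phi)$ exactly up to the reflection $(\Delta,\phi)\mapsto(-\Delta,\pi-\phi)$.

\subsection{The spin measurement of Section~\ref{ex:spin}}

Here $\alpha=0$ and $X_0=-\sum_jJ_j^2$ is scalar, so $\xi=(0,J_1,J_2,J_3)$. This tuple generates $\fsl_2(\C)$, and $V$ has labels $(n,0)$. By Corollary~\ref{cor:count}, exactly $n+1$ reduced systems share the law of this record. They have labels $(a,n-a)$ and dimensions $(a+1)(n-a+1)$, $0\leq a\leq n$, and all of them are proximal.

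For $n=2$, the additional system is~\eqref{eq:tripod}. Indeed,
\[
\sum_jL_j'^*L'_j=\mathrm{diag}(1,3,3,3)\;,\qquad\sum_jL_j'^2=\mathrm{diag}(3,1,1,1)\;,
\]
so $X'_0=-2I$. Moreover $L'_j=DN_jD^{-1}$ with $D=\mathrm{diag}(\sqrt3,1,1,1)$ and $N_j=|0\rangle\langle j|+|j\rangle\langle0|$. The $N_j$ are the boosts in the vector representation of the Lorentz algebra, which is irreducible, and $J_j\mapsto N_j$ extends to an isomorphism from $\fsl_2(\C)$ onto that algebra. We may take $\fa=\R J_3$. Both $J_3$ and $N_3$ have largest eigenvalue $1$, so the tuples match. A spin one under isotropic measurement and the four-level system~\eqref{eq:tripod} therefore have exactly the same record in law.

\subsection{The two qubits of Section~\ref{ex:two}}\label{sec:appli-two}

On $\fsl_2(\C)\oplus\fsl_2(\C)$, the map $\ad\xi_1$ has eight distinct non-real eigenvalues, carried by the four real planes of off-diagonal matrices. The matrix $\xi_0$ has a nonzero component in each plane. As in Corollary~\ref{cor:generic}, it follows that $\fs=\fsl_2(\C)\oplus\fsl_2(\C)$, which acts irreducibly on $\C^2\otimes\C^2$.

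The diagram has two arrows, each with label sum $1$. The reduced systems in the class of $\theta(b,c)$ are thus the four pairwise non-isomorphic systems
\[
\theta(b,c)\;,\qquad\theta(\bar b,\bar c)\;,\qquad\theta(b,\bar c)\;,\qquad\theta(\bar b,c)\;.
\]
The last two are obtained by conjugating only one tensor factor. So identifiability can fail in dimension $4$ even when the dimension is known. By Corollary~\ref{cor:small}, this cannot happen for a nontrivial record in a smaller dimension.

\begin{remark}
Every real semisimple Lie algebra is generated by two elements \cite{Kur}. By Lemma~\ref{lem:doob}, every faithful irreducible representation therefore occurs for some system with a single channel, and so does every case of Corollary~\ref{cor:count}. For instance, for $\fg=\mathfrak{su}^*(4)$ the representation $\C^4$ is self-conjugate, and it has the same restricted highest weight as its dual, to which it is not isomorphic. The ambiguity is then $\xi_j\mapsto-\xi_j^{\mathsf T}$, which is not a conjugation of tensor factors.
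\end{remark}

\section{Postponed proofs}\label{sec:proofs}

\subsection{Proofs of Lemmas~\ref{lem:PF} and~\ref{lem:doob}}\label{sec:proof-PF}

\begin{proof}[Proof of Lemma~\ref{lem:PF}]
Set $K=X_0+\frac12\sum_{j\geq1}X_j^2$, so that $\cL_X\sigma=K\cdot\sigma+\sum_{j\geq1}X_j\sigma X_j^*$. For large real $c$ and $v\in\C^d\setminus\{0\}$, the Neumann series gives
\[
(c-\cL_X)^{-1}(vv^*)=\sum_{n\geq0}\ \sum_{j_1,\dots,j_n\geq1}\int_{\R_+^{n+1}}\rme^{-c(s_0+\dots+s_n)}\,yy^*\,\rmd s\;,
\]
where $y=\rme^{s_0K}X_{j_1}\rme^{s_1K}\cdots X_{j_n}\rme^{s_nK}v$. The range of this matrix is the span of all the vectors $y$. This span contains $v$ and is invariant under $K,X_1,\dots,X_m$, so it is $\C^d$. Thus $(c-\cL_X)^{-1}$ maps nonzero positive semidefinite matrices to positive definite ones.

By the Perron--Frobenius theorem for cones \cite[Chapter~1]{BP}, the spectral radius of such a map is an algebraically simple eigenvalue, with positive definite eigenvectors for the map and for its adjoint. Write it as $(c-\beta)^{-1}$. Then $\beta$ is an algebraically simple eigenvalue of $\cL_X$ with the same eigenvectors.

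Two positive definite matrices have a positive scalar product. Hence any eigenvalue of the adjoint with a positive definite eigenvector equals $\beta$. In particular $\beta$ does not depend on $c$, and $\beta=0$ for a system, since the adjoint of $\cL$ annihilates $I$. Finally, every eigenvalue $z$ of $\cL_X$ satisfies $|c-z|\geq c-\beta$. Letting $c\to\infty$ yields $\re z\leq\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:doob}]
Apply Lemma~\ref{lem:PF} to the tuple $X_0=\xi_0$, $X_j=\xi_j+\alpha_jI$. With $K$ as above, it gives a positive definite $Q$ such that
\[
K^*Q+QK+\sum_{j\geq1}X_j^*QX_j=\beta Q\;.
\]
Set $L_j=Q^{1/2}X_jQ^{-1/2}$ and $\tilde K=Q^{1/2}KQ^{-1/2}-\frac\beta2I$. Then $\tilde K+\tilde K^*+\sum_jL_j^*L_j=0$, so $H=\rmi(\tilde K+\frac12\sum_jL_j^*L_j)$ is Hermitian. The system $(H,L_1,\dots,L_m)$ has the required $\alpha$, and its traceless tuple is $Q^{1/2}\xi Q^{-1/2}$.

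Now let two systems have the same $\alpha$ and similar traceless tuples. There are an invertible $G$ and real numbers $b,c_0,\dots,c_m$ such that
\[
X'_0=GX_0G^{-1}+(b+\rmi c_0)I\;,\qquad X'_j=GX_jG^{-1}+\rmi c_jI\quad(j\geq1)\;.
\]
By~\eqref{eq:L}, $\cL'(G\sigma G^*)=G(\cL\sigma+2b\sigma)G^*$. Comparing spectral abscissas gives $b=0$. Taking traces then shows that the adjoint of $\cL$ annihilates $G^*G$. By simplicity $G^*G$ is a multiple of $I$, so $G$ can be chosen unitary.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:words} and~\ref{lem:real}}\label{sec:proof-words}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
Under the Wiener measure, the process $z_t=(\sigma_t,\sigma'_t)$ solves
\[
\rmd z_t=A_0z_t\,\rmd t+\sum_{j=1}^mA_jz_t\,\rmd Y^j_t\;,\qquad A_j=B_j\oplus B'_j\;.
\]
Let $\mathcal N$ be the space of linear forms $\ell$ such that, almost surely, $\ell(z_t)=0$ for all $t$. By continuity of the paths, the two laws are equal if and only if $\ell_0(\sigma,\sigma')=\tr\sigma-\tr\sigma'$ belongs to $\mathcal N$.

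If $\ell\in\mathcal N$, the quadratic variation $\sum_{j\geq1}\int_0^t\ell(A_jz_s)^2\,\rmd s$ of $\ell(z_t)$ vanishes, so $\ell A_j\in\mathcal N$ for $j\geq1$. The drift then vanishes too, so $\ell A_0\in\mathcal N$. Thus $\ell_0\in\mathcal N$ implies $\ell_0A_w\in\mathcal N$ for all $w$, and evaluation at $t=0$ gives $\ell_0(A_wz_0)=0$.

Conversely, the span of the vectors $A_wz_0$ is invariant under all the $A_j$, so $z_t$ stays in it. If $\ell_0$ vanishes on this span, then $\ell_0\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Let $\Gamma\subset W\oplus W'$ be spanned by the pairs $(B_wz,B'_wz')$. We have $\ell(y)=\ell'(y')$ for all $(y,y')\in\Gamma$. The subspace $\{y\in W:(y,0)\in\Gamma\}$ is invariant and contained in $\ker\ell$, so it is zero. Hence $\Gamma$ is the graph of an intertwining map $S$ from a nonzero invariant subspace $W'_0\subset W'$ to $W$. This map is onto, because $W$ is irreducible and $Sz'=z\neq0$.

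If $\dim W'\leq\dim W$, this forces $W'_0=W'$ and $S$ to be bijective. If $W'$ is irreducible, then $W'_0=W'$, and $\ker S$ is a proper invariant subspace, hence zero. In both cases $T=S^{-1}$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:imperfect}}\label{sec:proof-imperfect}

In both cases we shall check that $\Herm_d$ is irreducible under $B_0,\dots,B_m$. Lemmas~\ref{lem:words} and~\ref{lem:real} then give $d'=d$ and a linear bijection $T$ of $\Herm_d$ with
\begin{equation}\label{eq:T}
T\cL=\cL'T\;,\qquad T(C_j\cdot\sigma)=C'_j\cdot T\sigma\;,\qquad T\rho=\rho'\;,\qquad\tr T\sigma=\tr\sigma\;.
\end{equation}
If the second system and $\rho'$ are conjugated, the same relations hold with $T\sigma$ replaced by its conjugate.

It is then enough to show that $T\sigma=bG\sigma G^*$ for some real $b$ and some invertible $G$. Indeed, the last relation in~\eqref{eq:T} gives $bG^*G=I$, so $T\sigma=U\sigma U^*$ with $U=\sqrt b\,G$ unitary. The other relations give the three identities of the theorem, since a matrix acting as zero on $\Herm_d$ is an imaginary multiple of $I$.

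\smallskip\noindent\textbf{Proof under \ref{I1}.}
The complexification of $\Herm_d$ is $V\otimes\bar V$, which is irreducible under the real Lie algebra $\fsl_d(\C)$. So \eqref{eq:T} holds, and $\Herm_d$ is irreducible under the actions of the $C'_j$ as well. The tuple $(C'_j)$ is then irreducible, because an invariant subspace $F\subset\C^d$ would give the invariant space of Hermitian matrices with range in $F$.

Comparing the traces of the two actions on $\Herm_d$ gives $\re\tr C_j=\re\tr C'_j$. Hence $T$ intertwines the actions of the traceless parts $\xi_j$ of $C_j$ and $\xi'_j$ of $C'_j$. By Proposition~\ref{prop:core} with $W=W'=\Herm_d$, these tuples match. As in Corollary~\ref{cor:generic}, the only irreducible representations of $\fsl_d(\C)$ with the restricted highest weight of $V$ are $V$ and $\bar V$. So $V'_{\fg'}$ is one of these two, and $\dim V'_{\fc'}=1$ because $d'=d$.

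After a possible conjugation, we thus have $\xi'_j=G\xi_jG^{-1}$ for some invertible $G$. The map $\sigma\mapsto G\sigma G^*$ is a second intertwiner. By Schur's lemma on $V\otimes\bar V$, the map $T$ is a multiple of it, and the factor is real because both maps preserve $\Herm_d$.

\smallskip\noindent\textbf{Proof under \ref{I2}.}
We drop the channel index and extend all maps on $\Herm_d$ complex linearly to all matrices. Let $v_1,\dots,v_d$ be eigenvectors of $C$, let $(K_{ab})$ be the matrix of $K$ in this basis, and set $e_{ab}=v_av_b^*$. Then $B_1e_{ab}=(c_a+\bar c_b)e_{ab}$, and these $d^2$ eigenvalues are distinct by \ref{I2}. Moreover,
\begin{equation}\label{eq:Leab}
\cL e_{ab}=\sum_{p}K_{pa}e_{pb}+\sum_{p}\bar K_{pb}e_{ap}+\eta^{-1}c_a\bar c_b\,e_{ab}\;.
\end{equation}
Since $(K,L)$ is irreducible, the directed graph with an edge from $a$ to $p$ whenever $K_{pa}\neq0$ is strongly connected. A subspace invariant under $B_1$ is spanned by some of the $e_{ab}$. By~\eqref{eq:Leab}, if it is nonzero and also invariant under $\cL$, it contains all of them. So \eqref{eq:T} holds.

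Let $c'_1,\dots,c'_d$ be the eigenvalues of $C'$, with multiplicities. The $d^2$ numbers $c'_a+\bar c'_b$ are the eigenvalues of $B'_1$, so they are a rearrangement of the distinct numbers $c_a+\bar c_b$. In particular the $c'_a$ are distinct. Exactly $d$ of these numbers are real, so after relabeling $\re c'_a=\re c_a$ for all $a$. The real part of $c'_a+\bar c'_b$ then identifies it as $c_a+\bar c_b$ or its conjugate, whence
\[
|\im(c'_a-c'_b)|=|\im(c_a-c_b)|\quad\text{for all }a,b\;.
\]
Consequently $\im c'_a=\pm\im c_a+s$, with the same sign and the same real $s$ for all $a$. We conjugate the second system if needed and apply~\eqref{eq:gauge} with $U=I$, which changes neither $\cL'$ nor $B'_1$. We may thus assume that $c'_a=c_a$.

With the corresponding notation for the second system, $Te_{ab}=t_{ab}e'_{ab}$, where $t_{ab}\neq0$. Since $T$ preserves $\Herm_d$, we have $t_{ba}=\bar t_{ab}$. For $p\neq a$, comparing the coefficients of $e'_{pb}$ in $T\cL e_{ab}=\cL'Te_{ab}$ gives
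\[
K_{pa}\,t_{pb}=K'_{pa}\,t_{ab}\quad\text{for all }b\;.
\]
So the rows $a$ and $p$ of the matrix $(t_{ab})$ are proportional whenever $K_{pa}\neq0$. By connectedness this Hermitian matrix has rank one, that is, $t_{ab}=\pm u_a\bar u_b$ with a fixed sign and nonzero $u_a$. Defining $Gv_a=u_av'_a$, we get $T\sigma=\pm G\sigma G^*$, as required.

It remains to identify the efficiency. After the unitary change of basis, we have $\cL'=\cL$ and $C'=C$. With $D=K-K'$ and $\delta=1/\eta'-1/\eta$, this reads $D\cdot\sigma=\delta\,C\sigma C^*$ for all $\sigma$. The coefficient of $e_{ab}$ in the image of $e_{ab}$ gives
\[
D_{aa}+\bar D_{bb}=\delta\,c_a\bar c_b\;.
\]
Adding the equations for $(a,b)=(1,1)$ and $(2,2)$, and subtracting those for $(1,2)$ and $(2,1)$, we obtain $\delta|c_1-c_2|^2=0$. Hence $\eta'=\eta$ and $L'=L$. Then $D$ acts as zero on $\Herm_d$, so $H-H'$ is a real multiple of $I$. This completes the proof.\qed

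\end{document}
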